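\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\dd}{\mathsf{d}^2}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}

\title{Moment-free backward It\^o-Ventzell formulae\\ and sharp stochastic interpolation estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the backward It\^o-Ventzell formula and the stochastic interpolation formula of Del Moral and Singh along an arbitrary It\^o process, with no Malliavin differentiability and no moment condition on that process. The Skorohod integral is defined by localization in general, and no localization is needed under first moment conditions. We show that time uniform $\LL_n$ perturbation estimates hold if and only if the tangent process of the unperturbed flow decays exponentially in $\LL_n$. We also prove a Meyer type inequality that involves only the regularity of the integrand with respect to future Brownian increments, and we show that its regularity requirement is optimal. It yields time uniform estimates of the fluctuation term for all adapted perturbations.
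\end{abstract}

\section{Introduction}

Let $W$ be the canonical $r$-dimensional Brownian motion, and let $\Wa_{s,t}$ be the completed $\sigma$-field of its increments on $[s,t]$. Consider the flow in $\RR^d$ given by
\begin{equation}\label{sde}
dX_{s,t}(x)=b_t(X_{s,t}(x))\,dt+\sigma_t(X_{s,t}(x))\,dW_t,\qquad X_{s,s}(x)=x,
\end{equation}
and set $a_t=\sigma_t\sigma_t'$. Unless stated otherwise, we assume that $b$ and $\sigma$ are Borel functions of $(t,x)$, of class $C^2$ in $x$, that their first and second derivatives are uniformly bounded, and that $b_t(0)$ and $\sigma_t(0)$ are bounded.

We compare this flow with an It\^o process
\begin{equation}\label{ito-proc}
Y_u=x+\int_s^uB_v\,dv+\int_s^u\Sigma_v\,dW_v,\qquad u\in[s,t].
\end{equation}
Here $B$ and $\Sigma$ are progressively measurable for $(\Wa_{s,u})_{u}$, and $\int_s^t(|B_u|+|\Sigma_u|^2)\,du<\infty$ almost surely. The local errors are
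$$
\Delta b_u:=b_u(Y_u)-B_u,\qquad \Delta\sigma_u:=\sigma_u(Y_u)-\Sigma_u,\qquad \Delta a_u:=a_u(Y_u)-\Sigma_u\Sigma_u'.
$$

Del Moral and Singh~\cite{DS} treat the case where $Y$ is a second diffusion and both sets of coefficients have three bounded derivatives. They prove a backward It\^o-Ventzell formula, deduce an expression for $X_{s,t}(x)-Y_t$ in terms of the local errors, and bound this difference uniformly in time when both flows satisfy spectral and moment conditions. These are theorems 1.1, 1.2 and 1.3 in~\cite{DS}, in the numbering of the arXiv version. Their arguments use Malliavin derivatives with respect to both the past and the future of the noise. The interpolation formula was found independently, for It\^o processes with enough moments, by Hudde, Hutzenthaler, Jentzen and Mazzonetto~\cite{HHJM}. Their moment conditions were recently lowered by Dause, Friz, Jentzen and Song~\cite{DFJS}.

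The present article makes four contributions.
\begin{enumerate}
\item[i.] The backward It\^o-Ventzell formula holds along every It\^o process, with no Malliavin regularity of either the field or the process (theorem~\ref{th-biv}).
\item[ii.] The interpolation formula holds with no moment condition on $Y$, and with a true Skorohod integral at the $\LL_1$ endpoint (theorem~\ref{th-int}).
\item[iii.] The sufficient conditions for time uniform estimates are replaced by a necessary and sufficient one (theorem~\ref{th-unif}).
\item[iv.] A Skorohod integral is controlled by the regularity of its integrand in the future alone, and we find how much regularity is needed (theorems~\ref{th-meyer} and~\ref{th-fluct}).
\end{enumerate}

Section~\ref{sec-prel} collects notation and standard tools. The two formulae are proved in section~\ref{sec-back} and the uniform estimates in section~\ref{sec-unif}. Section~\ref{sec-sko} deals with the Skorohod term, and section~\ref{sec-ill} gives examples. Two routine stability estimates are proved in the appendix.

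\subsection{Statement of the main results}

We write $|\cdot|$ for Euclidean (Frobenius) norms and $\|\xi\|_n=\EE(|\xi|^n)^{1/n}$. As in~\cite{DS}, $\nabla f$ is the matrix $(\partial_if^j)_{i,j}$, so that $\nabla f'\,v$ is the derivative in the direction $v$, and $\nabla^2f'\,a=\sum_{i,j}a_{i,j}\,\partial_{i,j}f$. The Skorohod integral $\delta(V)=\int_s^tV_u\,dW_u$ is recalled in section~\ref{sec-mall}.

\subsubsection{A backward It\^o-Ventzell formula}

Let $F_u(y)$, $G_u(y)$ and $H_u(y)$ be $\Wa_{u,t}$-measurable random fields, with values in $\RR^q$, $\RR^q$ and $\RR^{q\times r}$. Suppose that for each $(u,y)\in[s,t]\times\RR^d$,
\begin{equation}\label{field}
F_u(y)=F_t(y)+\int_u^tG_v(y)\,dv+\int_u^tH_v(y)\,dW_v .
\end{equation}
The last term is a Skorohod integral. This covers backward It\^o integrals whenever $(\int_s^t|H_v(y)|^2dv)^{1/2}$ is integrable. Our assumptions are local in space and involve only first moments.
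\begin{description}
\item[$(H_1)$] The map $y\mapsto F_u(y)\in\LL_1$ is twice differentiable, and $F$, $\nabla F$, $\nabla^2F$ are continuous from $[s,t]\times\RR^d$ into $\LL_1$.
\item[$(H_2)$] For each $u$, the map $y\mapsto(G_u(y),H_u(y))\in\LL_1$ is continuous. Its $\LL_1$-norm is bounded on bounded sets of $(u,y)$.
\end{description}

Say that a stopping time $\tau\in[s,t]$ \emph{reduces} $Y$ if $\sup_{u\le\tau}|Y_u|+\int_s^\tau(|B_u|+|\Sigma_u|^2)du$ is bounded by a constant. Every It\^o process has a nondecreasing sequence of reducing times $\tau_k$ with $\PP(\tau_k=t)\to1$. Suppose that $1_{[s,\tau\wedge v]}V$ is Skorohod integrable for every reducing $\tau$, and that a single random variable agrees with $\delta(1_{[s,\tau\wedge v]}V)$ on $\{\tau\ge v\}$ for all such $\tau$. This variable is then unique. We call it the \emph{local Skorohod integral} of $V$ on $[s,v]$, relative to $Y$.

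\begin{theo}\label{th-biv}
Assume (\ref{field}), $(H_1)$ and $(H_2)$. For any It\^o process (\ref{ito-proc}), set
$$
U_u:=\nabla F_u(Y_u)'B_u+\tfrac12\,\nabla^2F_u(Y_u)'\,\Sigma_u\Sigma_u'-G_u(Y_u),\qquad
V_u:=\nabla F_u(Y_u)'\,\Sigma_u-H_u(Y_u).
$$
For every $v\in[s,t]$, the local Skorohod integral of $V$ on $[s,v]$ exists, and
\begin{equation}\label{biv}
F_v(Y_v)-F_s(x)=\int_s^vU_u\,du+\int_s^vV_u\,dW_u .
\end{equation}
Suppose in addition that, with $m_u(y):=\EE|F_u(y)|$,
\begin{equation}\label{glob}
\EE\int_s^t(|U_u|+|V_u|)\,du<\infty\qquad\mbox{and}\qquad\EE\sup_{s\le u\le t}m_u(Y_u)<\infty .
\end{equation}
Then $1_{[s,v]}V$ is Skorohod integrable and (\ref{biv}) holds without localization.
\end{theo}

Theorem 1.1 in~\cite{DS} requires the derivatives $\nabla H$, $D\nabla F$, $DH$ and $D\Sigma$, polynomial bounds that are uniform in $\omega$, and moments of all orders for $B$, $\Sigma$ and $D\Sigma$. None of these appears above. For a deterministic $C^2$ function $F$, the theorem is It\^o's formula for every process (\ref{ito-proc}).

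\subsubsection{An interpolation formula for general It\^o processes}

\begin{theo}\label{th-int}
For any It\^o process (\ref{ito-proc}) we have
\begin{equation}\label{interp}
\begin{aligned}
X_{s,t}(x)-Y_t={}&\int_s^t\Big[\nabla X_{u,t}(Y_u)'\,\Delta b_u+\tfrac12\,\nabla^2X_{u,t}(Y_u)'\,\Delta a_u\Big]du\\
&+\int_s^t\nabla X_{u,t}(Y_u)'\,\Delta\sigma_u\,dW_u,
\end{aligned}
\end{equation}
with a local Skorohod integral. No localization is needed if
\begin{equation}\label{L1}
\EE\int_s^t\big(|B_u|+|\Sigma_u|^2+|\sigma_u(Y_u)|^2\big)\,du<\infty .
\end{equation}
\end{theo}

For bounded $\sigma$, condition (\ref{L1}) says that the characteristics $B$ and $\Sigma\Sigma'$ belong to $\LL_1([s,t]\times\Omega)$. Proposition~\ref{pr-back} extends the local formula to test functions and to locally Lipschitz coefficients.

\subsubsection{A criterion for time uniform estimates}

For $n\ge1$, consider the following condition on the unperturbed flow.
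\begin{description}
\item[$(E)_n$] There are $\kappa,\lambda>0$ such that $\|\nabla X_{s,t}(x)\|_n\le\kappa\,e^{-\lambda(t-s)}$ for all $0\le s\le t$ and $x\in\RR^d$.
\end{description}
We measure the size of a perturbation by
$$
[\Delta]_n:=\sup_{\substack{s\le u\le v\le t\\ v-u\le1}}\|\Da_{u,v}\|_n,\qquad
\Da_{u,v}:=\int_u^v|\Delta b_w|\,dw+\Big(\int_u^v|\Delta\sigma_w|^2\,dw\Big)^{1/2}.
$$

\begin{theo}\label{th-unif}
Let $n\ge1$. Condition $(E)_n$ holds if and only if there is a constant $\kappa_n$ such that
\begin{equation}\label{unif}
\|X_{s,t}(x)-Y_t\|_n\le\kappa_n\,[\Delta]_n
\end{equation}
for all $0\le s\le t$, all $x$ and all It\^o processes (\ref{ito-proc}).

Suppose that (\ref{unif}) is only known for the diffusions $Y$ with coefficients $(b_u(y)+g_u,\sigma_u(y))$, where $g$ is a smooth bounded deterministic function of time. Then $(E)_m$ holds for every $1\le m<n$.
\end{theo}

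For $n\ge2$, Minkowski's inequality turns (\ref{unif}) into
\begin{equation}\label{unif2}
\|X_{s,t}(x)-Y_t\|_n\le\kappa_n\Big(\sup_u\|\Delta b_u\|_n+\sup_u\|\Delta\sigma_u\|_n\Big).
\end{equation}
The corresponding bound in~\cite[theorem 1.3]{DS} is a multiple of
$$
\sup_u\|\Delta a_u\|_{2n/(1+\gamma)}+\sup_u\|\Delta b_u\|_{2n/(1+\gamma)}+(1\vee|x|)\,\sup_u\|\Delta\sigma_u\|_{2n/\gamma},\qquad 0<\gamma<1 .
$$
It assumes, for both flows, uniform moments of order $2n/\gamma$ and a pointwise spectral condition of order $2n/(1-\gamma)$. That condition implies $(E)_{2n}$ by~\cite[proposition 3.2]{DS}. Thus (\ref{unif2}) gives a stronger conclusion under a weaker hypothesis. By the second part of theorem~\ref{th-unif}, our range of exponents is exact, up to its endpoint, even within the class of perturbations considered in~\cite{DS}.

\subsubsection{A one-sided Meyer inequality}

Let $\widetilde W$ be an independent copy of $W$. For $u\in[s,t]$ and $\eta\ge0$, let $W^{u,\eta}$ be the Brownian motion with increments $dW$ before time $u$ and $e^{-\eta}dW+\sqrt{1-e^{-2\eta}}\,d\widetilde W$ after time $u$. Set
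$$
P^u_\eta\Phi:=\EE\big(\Phi(W^{u,\eta})\,|\,W\big),\qquad (Q_\eta V)_u:=P^u_\eta V_u,\qquad
\tn{V}_n:=\Big\|\Big(\int_s^t|V_u|^2du\Big)^{1/2}\Big\|_n .
$$
In words, $Q_\eta$ applies to $V_u$ the Ornstein-Uhlenbeck semigroup of the increments after $u$, and leaves the past untouched.

\begin{theo}\label{th-meyer}
Let $1<n<\infty$. Any measurable process $V$ for which the right hand side below is finite is Skorohod integrable, and
\begin{equation}\label{meyer}
\|\delta(V)\|_n\le c_n\Big(\tn{V}_n+\sum_{k\ge1}2^{k/2}\,\tn{V-Q_{2^{-k}}V}_n\Big).
\end{equation}
The constant does not depend on $[s,t]$. For $n=2$, the inequality becomes false if the sum is replaced by the $\ell^p$-norm of its terms for any $p>1$, or by $\big(\EE\iint_{u<v}|D_vV_u|^2\,du\,dv\big)^{1/2}$.
\end{theo}

For adapted $V$ the sum vanishes, and (\ref{meyer}) is the Burkholder inequality. In general the sum is a Besov norm of order one in the future increments. So $1+\epsilon$ Malliavin derivatives in the future suffice, whereas one derivative does not.

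For the application to flows, set $\varpi(y):=1$ if $\sigma$ is bounded, and $\varpi(y):=1+|y|$ otherwise.

\begin{theo}\label{th-fluct}
Assume that $\nabla^2b_u$ and $\nabla^2\sigma_u$ are $\alpha$-H\"older continuous, uniformly in $u$, for some $\alpha\in\,]0,1]$. Let $Y$ and $\zeta$ be any progressively measurable processes with values in $\RR^d$ and $\RR^{d\times r}$, and set $V_u:=\nabla X_{u,t}(Y_u)'\zeta_u$.
\begin{enumerate}
\item[(a)] Let $n\ge2$ and assume $(E)_{2n}$ with rate $\lambda$. For any $\mu<\lambda$ and $\epsilon>0$, the process $V$ is Skorohod integrable whenever the right hand side below is finite, and
\begin{equation}\label{fluct}
\|\delta(V)\|_n\le\kappa_{n,\mu,\epsilon}\Big(\int_s^te^{-2\mu(t-u)}\,\big\|\varpi(Y_u)^{1+\epsilon}\zeta_u\big\|_n^2\,du\Big)^{1/2}.
\end{equation}
\item[(b)] If $Y$ and $\zeta$ are continuous, then the sums
$$\sum_j\nabla X_{u_{j+1},t}(Y_{u_j})'\,\zeta_{u_j}\,(W_{u_{j+1}}-W_{u_j})$$
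converge in probability as the mesh of the partition $(u_j)$ of $[s,t]$ tends to zero. When $Y$ is given by (\ref{ito-proc}) and $\zeta=\Delta\sigma$, the limit is the stochastic integral in (\ref{interp}).
\end{enumerate}
\end{theo}

\subsection{Comments and comparison with earlier work}

Anticipating It\^o-Ventzell formulae go back to Ocone and Pardoux~\cite{OP}, and two-sided integrals to Pardoux and Protter~\cite{PP}. Our proof of theorem~\ref{th-biv} tests the identity against exponentials of Wiener integrals. This device is the $S$-transform of white noise analysis~\cite{HKPS}. It reduces (\ref{biv}) to It\^o's formula for a deterministic function.

Hudde et al.~\cite{HHJM} were the first to prove (\ref{interp}) with no Malliavin regularity of $Y$. They assume a pathwise $C^2$ flow and moments of order $p>4$ for $Y$, $B$ and $\Sigma$. After their theorem 1.1 they suggest that rough paths might remove the moment condition. Dause et al.~\cite{DFJS} develop a moment-free rough stochastic calculus, and use it to obtain the Skorohod form of the formula for characteristics in $\LL_{1+\epsilon}$. This is the weakest condition we know of. Theorem~\ref{th-int} reaches $\LL_1$, and its local form needs no moments. The abstract hypotheses of~\cite{HHJM} also allow non-Lipschitz coefficients on open sets. In that setting, they and the hypotheses of proposition~\ref{pr-back} are not nested.

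The sufficiency of $(E)_n$ in theorem~\ref{th-unif} rests on the familiar principle that contraction and a local error bound give a uniform bound. See the telescoping sums in~\cite{DS}, and the $\LL_2$ statement of Schuh and Souttar~\cite[corollary 2.2]{SS}. Perturbation bounds based on It\^o's formula and monotonicity are given in~\cite{HJ}. The main novelty of theorem~\ref{th-unif} lies in its two converse statements. The first adapts a classical test function from Perron's theorem for linear differential equations~\cite{Perron,Coppel}.

The closest predecessor of theorem~\ref{th-meyer} is due to Al\`os and Nualart~\cite{AN}. They prove Skorohod integrability on the space $\LL^F$ of processes with square integrable derivatives $D_vV_u$ for $v\ge u$ and $D_vD_wV_u$ for $v\vee w\ge u$. Related $\LL_n$ estimates are in~\cite{AN2,LN}. The space $\LL^F$ involves two derivatives, one of which may lie in the past, and its elements satisfy $\tn{V-Q_\eta V}_2=O(\eta)$. In (\ref{meyer}), the rate $O(\eta^{1/2+\epsilon})$ is enough. Inequality (\ref{meyer}) complements the usual Meyer inequality~\cite{Nualart}, which uses one derivative at all times. Measuring smoothness by a partial resampling of the noise is the idea behind the Besov spaces of Geiss and Ylinen~\cite{GY}.

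Finally, the fluctuation estimate in~\cite[theorem 5.2]{DS} requires $Y$ to be a smooth stable diffusion and $\zeta$ to be a smooth function of $Y$. Theorem~\ref{th-fluct} removes both requirements. When $\sigma$ is unbounded, it does so at the cost of the extra power $\epsilon$ in the weight. Part (b) extends the two-sided integral of~\cite[section 6.1]{DS} to general perturbations.

\section{Preliminary results}\label{sec-prel}

\subsection{Notation and properties of the flow}

The letter $C$ denotes constants that may change from line to line. In sections~\ref{sec-unif}, \ref{sec-var} and~\ref{sec-ill}, and in the appendix, they do not depend on the time horizon, the initial state or the perturbation.

Backward fields $\Phi_u(y)$ are taken jointly measurable, and $\mathcal B(\RR^d)\otimes\Wa_{u,t}$-measurable for each $u$. A field that is continuous in $\LL_1$ has such a version, obtained as a limit of step approximations in which time is rounded upwards. If $\xi$ is $\Wa_{s,u}$-measurable, independence gives
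\begin{equation}\label{freeze}
\EE\big(\Phi_u(\xi)\,|\,\Wa_{s,u}\big)=\EE(\Phi_u(y))\big|_{y=\xi}.
\end{equation}
In particular, $\Phi_u(\xi)$ does not depend on the chosen version.

We use the following standard facts, see~\cite[sections 2.5--2.8]{Krylov}. For every $p\ge1$, the map $x\mapsto X_{u,t}(x)\in\LL_p$ is twice differentiable, and its derivatives solve the formally differentiated equations. The flow and these derivatives are continuous in $(u,x)$ with values in $\LL_p$. (For the dependence on $u$, multiply the coefficients by $1_{]u,t]}$ and treat $u$ as a parameter.) Moreover,
\begin{equation}\label{std}
\frac{\|X_{u,t}(x)\|_p}{1+|x|}+\Big\|\sup_{u\le v\le t}|\nabla X_{u,v}(x)|\Big\|_p+\|\nabla^2X_{u,t}(x)\|_p\le Ce^{C(t-u)},
\end{equation}
and $\|\nabla X_{u,v}(x)-I\|_p\le C\sqrt{v-u}$ when $v-u\le1$. The tangent matrix is invertible, and for $u\le v\le t$,
\begin{equation}\label{cocycle}
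X_{u,t}(x)=X_{v,t}(X_{u,v}(x)),\qquad\nabla X_{u,t}(x)=\nabla X_{u,v}(x)\,\nabla X_{v,t}(X_{u,v}(x)).
\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{lem-loc}
For $n\ge1$, any It\^o process (\ref{ito-proc}) and $0\le v-u\le1$, we have $\|X_{u,v}(Y_u)-Y_v\|_n\le C\,\|\Da_{u,v}\|_n$.
\end{lem}

\subsection{Anticipating stochastic calculus}\label{sec-mall}

Fix $s\le t$. All random variables are $\Wa_{s,t}$-measurable. Let $\Sa$ be the set of smooth functions of finitely many increments of $W$ that are bounded together with their derivatives. For $\Phi\in\Sa$, the Malliavin derivative $D_u\Phi\in\RR^r$ is bounded. A process $V\in\LL_1([s,t]\times\Omega;\RR^{q\times r})$ is \emph{Skorohod integrable} if there is a variable $\delta(V)\in\LL_1$ such that
\begin{equation}\label{dual}
\EE\big(\Phi\,\delta(V)\big)=\EE\int_s^tV_u\,D_u\Phi\,du\qquad\mbox{for all }\Phi\in\Sa .
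\end{equation}
The operator $\delta$ is closed for the $\LL_1$-norms. When $V$ and $\delta(V)$ are square integrable, it is the usual divergence~\cite{Nualart}.

For a deterministic step function $h:[s,t]\to\RR^r$, set
$$
Z_{u,v}:=\exp\Big(i\int_u^vh_w'\,dW_w+\frac12\int_u^v|h_w|^2dw\Big),\qquad Z=Z(h):=Z_{s,t}.
$$
These variables are bounded and have mean one. We have $Z=Z_{s,u}Z_{u,t}$ and $dZ_{s,u}=iZ_{s,u}h_u'\,dW_u$.

\begin{lem}\label{lem-test}
Let $V\in\LL_1([s,t]\times\Omega)$ and $\xi\in\LL_1$. Then $V$ is Skorohod integrable with $\delta(V)=\xi$ if and only if $\EE(Z\xi)=i\,\EE\int_s^tZ\,V_uh_u\,du$ for every step function $h$.
\end{lem}

\begin{proof}
Since $D_uZ=iZh_u$, the condition is (\ref{dual}) for $\Phi=Z$. Fourier inversion and Fubini's theorem extend it to smooth compactly supported functions of finitely many increments. A cutoff and dominated convergence then extend it to $\Sa$.
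\end{proof}

\section{Backward semigroup analysis}\label{sec-back}

\subsection{Proof of the backward It\^o-Ventzell formula}

Fix $h$. For a backward field $\Phi$, define the deterministic function
$$
\widehat\Phi_u(y):=\EE\big(Z_{u,t}\,\Phi_u(y)\big)=\EE\big(Z\,\Phi_u(y)\big).
$$
By $(H_1)$, the functions $\widehat F$, $\nabla\widehat F$ and $\nabla^2\widehat F$ are jointly continuous, and differentiation in $y$ commutes with the hat. By lemma~\ref{lem-test}, equation (\ref{field}) is equivalent to the validity, for every $h$, of
\begin{equation}\label{weak}
\widehat F_u(y)=\widehat F_t(y)+\int_u^t\big(\widehat G_w(y)+i\,\widehat H_w(y)h_w\big)\,dw .
\end{equation}

\emph{Step 1: It\^o's formula.} By $(H_2)$, the integrand in (\ref{weak}) is locally bounded and continuous in $y$. Hence It\^o's formula applies to $\widehat F_u(Y_u)$. To see this, split each increment along a partition as
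$$
\big[\widehat F_{u_{j+1}}(Y_{u_{j+1}})-\widehat F_{u_{j+1}}(Y_{u_j})\big]+\big[\widehat F_{u_{j+1}}-\widehat F_{u_j}\big](Y_{u_j}).
$$
Apply the classical formula to the first bracket and (\ref{weak}) to the second, and pass to the limit by dominated convergence. The product rule now gives
\begin{align*}
d\big[Z_{s,u}\widehat F_u(Y_u)\big]={}&Z_{s,u}\Big[\nabla\widehat F_u'B_u+\tfrac12\nabla^2\widehat F_u'\,\Sigma_u\Sigma_u'-\widehat G_u+i\big(\nabla\widehat F_u'\,\Sigma_u-\widehat H_u\big)h_u\Big]du\\
&+Z_{s,u}\Big[\nabla\widehat F_u'\,\Sigma_u+i\,\widehat F_u\,h_u'\Big]dW_u,
\end{align*}
where all functions are evaluated at $Y_u$.

Let $\tau$ reduce $Y$. Replacing it by $\tau\wedge v$, we may assume that $\tau\le v$. The stochastic integral above, stopped at $\tau$, is a square integrable martingale. On the event $\{u\le\tau\}\in\Wa_{s,u}$, formula (\ref{freeze}) gives
$$
\EE\big(|U_u|+|V_u|\ \big|\ \Wa_{s,u}\big)\le C\,(1+|B_u|+|\Sigma_u|^2).
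$$
So $1_{[s,\tau]}U$ and $1_{[s,\tau]}V$ belong to $\LL_1([s,t]\times\Omega)$. By (\ref{freeze}) again, the coefficient of $du$ equals $\EE(Z(U_u+iV_uh_u)\,|\,\Wa_{s,u})$ on this event. Taking expectations, we obtain
\begin{equation}\label{key}
\EE\big(Z_{s,\tau}\widehat F_\tau(Y_\tau)\big)-\EE\big(ZF_s(x)\big)=\EE\Big(Z\int_s^\tau U_u\,du\Big)+i\,\EE\int_s^\tau Z\,V_uh_u\,du .
\end{equation}

\emph{Step 2: the terminal value.} Let $\tau^m$ be the first point of the $m$-th dyadic partition of $[s,v]$ that is at least $\tau$, and set $\Xi_m:=F_{\tau^m}(Y_\tau)$. Let $R$ be a bound for $|Y_\tau|$, and take $l\ge m$. On the event $\{\tau^l=w\}\in\Wa_{s,w}$, the variable $Y_\tau$ is $\Wa_{s,w}$-measurable and $\tau^m$ takes a deterministic value $w'\ge w$. By (\ref{freeze}),
$$
\EE|\Xi_l-\Xi_m|\le\sup\big\{\EE|F_w(y)-F_{w'}(y)|\ :\ |w-w'|\le2^{-m}(t-s),\ |y|\le R\big\}.
$$
By $(H_1)$, the sequence $\Xi_m$ therefore converges in $\LL_1$. Its limit $\Xi$ does not depend on $h$, and equals $F_v(Y_v)$ on $\{\tau=v\}$. Using (\ref{freeze}) once more,
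$$
\EE(Z\,\Xi)=\lim_m\EE\big(Z_{s,\tau^m}\widehat F_{\tau^m}(Y_\tau)\big)=\EE\big(Z_{s,\tau}\widehat F_\tau(Y_\tau)\big).
$$
Lemma~\ref{lem-test} and (\ref{key}) now show that $1_{[s,\tau]}V$ is Skorohod integrable, with
$$
\delta(1_{[s,\tau]}V)=\Xi-F_s(x)-\int_s^\tau U_u\,du .
$$
On $\{\tau=v\}$, the right hand side is $F_v(Y_v)-F_s(x)-\int_s^vU_u\,du$. This proves the first assertion of theorem~\ref{th-biv}.

\emph{Step 3: removing the localization.} Assume (\ref{glob}). Then $\EE|F_v(Y_v)|=\EE\, m_v(Y_v)<\infty$, and $|\widehat F_u|\le Cm_u$. Take $\tau=\tau_k\wedge v$ in (\ref{key}) and let $k\to\infty$. By dominated convergence, (\ref{key}) holds with $\tau=v$. Its first term is then $\EE(ZF_v(Y_v))$, and lemma~\ref{lem-test} completes the proof.\qed

\subsection{The backward equation and the interpolation formula}

For smooth coefficients, the backward equation below is classical, see~\cite{Kunita} and the references in~\cite[section 4.1]{DS}. We need it under regularity in the mean. The standing assumptions on $(b,\sigma)$ are not used in this proposition.

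\begin{prop}\label{pr-back}
Let $b$ and $\sigma$ be Borel, locally bounded, and locally Lipschitz in space uniformly in time. Assume that (\ref{sde}) does not explode. Let $f$ be a function such that $F_u(y):=f(X_{u,t}(y))$ satisfies $(H_1)$. Then (\ref{field}) and $(H_2)$ hold with
$$
G_u=\nabla F_u'\,b_u+\tfrac12\,\nabla^2F_u'\,a_u,\qquad H_u=\nabla F_u'\,\sigma_u .
$$
Consequently, for any It\^o process (\ref{ito-proc}) and with a local Skorohod integral,
$$
f(X_{s,t}(x))-f(Y_t)=\int_s^t\Big[\nabla F_u(Y_u)'\Delta b_u+\tfrac12\nabla^2F_u(Y_u)'\Delta a_u\Big]du+\int_s^t\nabla F_u(Y_u)'\Delta\sigma_u\,dW_u .
$$
\end{prop}

\begin{proof}
Condition $(H_2)$ follows from $(H_1)$. Set $L^h_v\varphi:=\nabla\varphi'(b_v+i\sigma_vh_v)+\frac12\nabla^2\varphi'a_v$. Fix $y$ and $u<w\le t$. Let $\tau$ be the minimum of $w$ and the exit time of $X_{u,\cdot}(y)$ from the unit ball centered at $y$. A fourth moment bound gives $\PP(\tau<w)\le C(w-u)^2$. We use in turn the strong Markov property of $(X,W)$, the local boundedness of $\widehat F$, and It\^o's formula for the function $\widehat F_w$:
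\begin{align*}
\widehat F_u(y)&=\EE\big(Z_{u,\tau}\widehat F_\tau(X_{u,\tau}(y))\big)=\EE\big(Z_{u,\tau}\widehat F_w(X_{u,\tau}(y))\big)+O((w-u)^2)\\
&=\widehat F_w(y)+\int_u^w\EE\Big(1_{\{v\le\tau\}}\,Z_{u,v}\,(L^h_v\widehat F_w)(X_{u,v}(y))\Big)dv+O((w-u)^2).
\end{align*}
For fixed $v$, the last expectation converges boundedly to $L^h_v\widehat F_v(y)$ as $u\uparrow v$ and $w\downarrow v$. Summing over partitions whose mesh tends to zero, we get
$$\widehat F_u(y)=\widehat F_t(y)+\int_u^tL^h_v\widehat F_v(y)\,dv.$$
This is (\ref{weak}), so (\ref{field}) holds. The last assertion is (\ref{biv}) with $v=t$, after a change of sign.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th-int}]
Under the standing assumptions, $F_u=X_{u,t}$ satisfies $(H_1)$. So (\ref{interp}) is the case $f(y)=y$ of proposition~\ref{pr-back}. By (\ref{freeze}) and (\ref{std}),
$$
\EE(|U_u|+|V_u|)\le C\,\EE(|\Delta b_u|+|\Delta a_u|+|\Delta\sigma_u|),\qquad m_u(y)\le C(1+|y|).
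$$
Condition (\ref{L1}) implies that $\EE\sup_u|Y_u|<\infty$. Since $b$ has linear growth, (\ref{glob}) follows.
\end{proof}

\section{Uniform estimates and the tangent process}\label{sec-unif}

This section proves theorem~\ref{th-unif}. The \emph{unit partition} of an interval has steps of length one, except for the last step, which may be shorter.

\subsection{Sufficiency}

Assume $(E)_n$. Integrating the gradient along a segment gives
\begin{equation}\label{contract}
\|X_{u,t}(y)-X_{u,t}(z)\|_n\le\kappa\,e^{-\lambda(t-u)}\,|y-z|.
\end{equation}
Let $(t_j)$ be the unit partition of $[s,t]$. By (\ref{cocycle}),
$$
X_{s,t}(x)-Y_t=\sum_j\Big[X_{t_{j+1},t}\big(X_{t_j,t_{j+1}}(Y_{t_j})\big)-X_{t_{j+1},t}(Y_{t_{j+1}})\Big].
$$
By (\ref{freeze}), (\ref{contract}) and lemma~\ref{lem-loc}, the $j$-th term has $\LL_n$-norm at most $Ce^{-\lambda(t-t_{j+1})}[\Delta]_n$. Summing over $j$ proves (\ref{unif}).

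Applying (\ref{unif}) with $x=0$ and $Y\equiv0$, and then (\ref{contract}), we also find that uniform moment bounds are automatic:
\begin{equation}\label{moments}
(E)_n\quad\Longrightarrow\quad\sup_{s\le t}\|X_{s,t}(x)\|_n\le C\,(1+|x|).
\end{equation}

\subsection{Necessity}

Assume (\ref{unif}). Fix $s$, $x$ and a unit vector $e$. Set $\xi_u:=\nabla X_{s,u}(x)'e$ and $\gamma_j:=\|\xi_{s+j}\|_n>0$. By (\ref{std}) and (\ref{cocycle}),
\begin{equation}\label{onestep}
\Big\|\sup_{s+j\le u\le s+j+1}|\xi_u|\Big\|_n\le C\,\gamma_j .
\end{equation}
Let $\varphi$ be the continuous function with $\varphi(s)=0$ and slope $1/\gamma_j$ on $[s+j,s+j+1]$. For $\epsilon>0$, consider the It\^o process
$$
Y_u:=X_{s,u}(x)+\epsilon\,\varphi(u)\,\xi_u,\qquad s\le u\le t:=s+N .
$$
Since $\xi$ solves the linearized equation, Taylor's formula gives
$$
|\Delta b_u|\le\epsilon\,\dot\varphi(u)\,|\xi_u|+C\epsilon^2\varphi(u)^2|\xi_u|^2,\qquad|\Delta\sigma_u|\le C\epsilon^2\varphi(u)^2|\xi_u|^2 .
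$$
By (\ref{onestep}), $\limsup_{\epsilon\to0}\epsilon^{-1}[\Delta]_n$ is bounded by a constant independent of $(s,x,e,N)$. Divide (\ref{unif}) by $\epsilon$ and let $\epsilon\to0$. With $\varphi_N:=\varphi(s+N)$, we obtain $\varphi_N\gamma_N\le K$ for another such constant $K$. Therefore
$$
\varphi_1=1,\qquad\varphi_{N+1}=\varphi_N+1/\gamma_N\ge(1+1/K)\,\varphi_N .
$$
It follows that $\gamma_N\le K/\varphi_N\le K(1+1/K)^{1-N}$ for $N\geq 1$. Together with (\ref{onestep}), this is $(E)_n$.

\subsection{Deterministic perturbations}

Now assume (\ref{unif}) only for deterministic additive forcings. Fix $(s,x)$ and write $M_{u,v}:=\nabla X_{u,v}(X_{s,u}(x))$, so that $M_{u,t}=M_{u,v}M_{v,t}$.

Let $g$ be a smooth bounded scalar function, $e$ a unit vector, and $Y^\epsilon$ the diffusion with forcing $\epsilon g_ue$. By (\ref{interp}) and (\ref{std}), as $\epsilon\to0$,
$$
\epsilon^{-1}\big(Y^\epsilon_t-X_{s,t}(x)\big)=\int_s^tg_u\,\nabla X_{u,t}(Y^\epsilon_u)'e\,du\ \longrightarrow\ \int_s^tg_u\,M_{u,t}'\,e\,du\qquad\mbox{in }\LL_n .
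$$
Letting $e$ run through a basis, we deduce that
\begin{equation}\label{lin}
\Big\|\int_s^tg_u\,M_{u,t}\,du\Big\|_n\le C\,\sup_u|g_u| .
\end{equation}
By dominated convergence, (\ref{lin}) also holds for step functions.

\emph{Step 1: the tangent process is bounded.} Set $K_t:=\sup_{v\le t,\,y}\|\nabla X_{v,t}(y)\|_n$, which is finite by (\ref{std}). For $\ell\le1$ and $s\le u\le t-\ell$, set $A_u:=\ell^{-1}\int_u^{u+\ell}M_{v,t}\,dv$. Since $M_{u,t}-M_{v,t}=(M_{u,v}-I)M_{v,t}$, conditioning on $\Wa_{s,v}$ gives
\begin{equation}\label{avg}
\|M_{u,t}-A_u\|_n\le C\sqrt\ell\,K_t .
\end{equation}
Take $u=s$ and use (\ref{lin}). We find $\|\nabla X_{s,t}(x)\|_n\le C/\ell+C\sqrt\ell\,K_t$. By (\ref{std}), the same bound holds when $t-s<\ell$. Take the supremum over $(s,x)$ and choose $\ell$ with $C\sqrt\ell\le1/2$. This shows that $K:=\sup_tK_t<\infty$.

\emph{Step 2: it is small from some intermediate time.} Let $\ell\le1$ be arbitrary again, and put $t=s+N\ell$ and $u_j=s+j\ell$. By (\ref{lin}), $\|\sum_{j<N}\pm A_{u_j}\|_n\le C/\ell$ for every choice of signs. Averaging over the signs with the Khintchine-Kahane inequality gives
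$$\Big\|\Big(\sum_{j<N}|A_{u_j}|^2\Big)^{1/2}\Big\|_n\le C/\ell.$$
We also have $\sum_j|A_{u_j}|^n\le N^{(1-n/2)^+}(\sum_j|A_{u_j}|^2)^{n/2}$. Together with (\ref{avg}), this yields
$$
\min_{j<N}\|M_{u_j,t}\|_n\le C\,\ell^{-1}N^{-1/(n\vee2)}+CK\sqrt\ell .
$$
Given $\epsilon>0$, choose $\ell$ and then $N$ so that the right hand side is at most $\epsilon$. These choices do not depend on $(s,x)$.

\emph{Step 3: contraction.} Let $u=u_j$ achieve the minimum, and set $\psi(y):=\|\nabla X_{u,t}(y)\|_n$. Then $\psi\le K$ and $\|\psi(X_{s,u}(x))\|_n\le\epsilon$. Let $1\le m<n$ and $1/p=1/m-1/n$. By conditioning and H\"older's inequality,
$$
\|\nabla X_{s,t}(x)\|_m\le\big\||M_{s,u}|\,\psi(X_{s,u}(x))\big\|_m\le K\,\|\psi(X_{s,u}(x))\|_p\le K\max\big(\epsilon,K^{1-n/p}\epsilon^{n/p}\big).
$$
For small $\epsilon$ this is at most $1/2$, for every $(s,x)$ and with $t-s=N\ell$ fixed. Iterating with (\ref{freeze}) and (\ref{cocycle}) gives $(E)_m$. This completes the proof of theorem~\ref{th-unif}.\qed

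\section{Skorohod fluctuation processes}\label{sec-sko}

\subsection{Proof of the one-sided inequality}

For each $u$, the operators $(P^u_\eta)_{\eta\ge0}$ form an Ornstein-Uhlenbeck semigroup in the increments after $u$. It is symmetric, and it is a strongly continuous contraction semigroup on $\LL_p$ for $1\le p<\infty$. The main step is the following smoothing estimate.

\begin{lem}\label{lem-smooth}
Let $1<n<\infty$ and $0<\eta\le1$. If $\tn{V}_n<\infty$, then $Q_\eta V$ is Skorohod integrable and
$\|\delta(Q_\eta V)\|_n\le c_n\,\eta^{-1/2}\,\tn{V}_n$.
\end{lem}

\begin{proof}
Arguing row by row, we may take $q=1$. Put $\rho=e^{-\eta}$. On an enlarged probability space, write
$$
W=\sqrt\rho\;W^{(1)}+\sqrt{1-\rho}\;W^{(2)},
$$
where $W^{(1)}$ and $W^{(2)}$ are independent Brownian motions. Let $\Ga_u$ be generated by the increments of $W^{(1)}$ on the whole of $[s,t]$ and those of $W^{(2)}$ on $[s,u]$. We claim that every square integrable function $\Psi$ of $W$ satisfies
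\begin{equation}\label{factor}
\EE\big(\EE(\Psi\,|\,\Ga_u)\ \big|\ W\big)=P^u_\eta\Psi .
\end{equation}
Both sides are contractions on $\LL_2$, so it is enough to take $\Psi=Z(h)$. Conditioning on $\Ga_u$ preserves $Z_{s,u}$ and replaces $Z_{u,t}$ by
$$
\exp\Big(i\sqrt\rho\int_u^th_w'\,dW^{(1)}_w+\frac\rho2\int_u^t|h_w|^2dw\Big).
$$
The process $W^{(1)}-\sqrt\rho\,W$ is independent of $W$ and has variance $1-\rho$ per unit time. Hence the left hand side of (\ref{factor}) equals $Z(h1_{[s,u]}+\rho\,h1_{]u,t]})$. The definition of $P^u_\eta$ gives the same value, which proves the claim.

Let $\Phi\in\Sa$, and let $n^*$ be the exponent conjugate to $n$. The Clark-Ocone formula in $W^{(2)}$, with $W^{(1)}$ frozen, reads
$$
\Phi-\EE(\Phi\,|\,\Ga_s)=\sqrt{1-\rho}\int_s^t\EE(D_u\Phi\,|\,\Ga_u)'\,dW^{(2)}_u .
$$
The Burkholder-Davis-Gundy and Doob inequalities give
$$
\sqrt{1-\rho}\ \Big\|\Big(\int_s^t|\EE(D_u\Phi\,|\,\Ga_u)|^2du\Big)^{1/2}\Big\|_{n^*}\le c_n\,\|\Phi\|_{n^*}.
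$$
Now condition on $W$, using (\ref{factor}) and Jensen's inequality in the Hilbert space $\LL_2([s,t])$. Since $1-\rho\ge\eta/2$, we obtain $\tn{Q_\eta D\Phi}_{n^*}\le c_n\eta^{-1/2}\|\Phi\|_{n^*}$. By the symmetry of $P^u_\eta$,
$$
\Big|\EE\int_s^t(Q_\eta V)_u\,D_u\Phi\,du\Big|=\Big|\EE\int_s^tV_u\,(Q_\eta D\Phi)_u\,du\Big|\le c_n\,\eta^{-1/2}\,\tn{V}_n\,\|\Phi\|_{n^*}.
$$
As $\Sa$ is dense in $\LL_{n^*}$, this linear functional of $\Phi$ is represented by an element of $\LL_n$ that satisfies the stated bound. By (\ref{dual}), that element is $\delta(Q_\eta V)$.
\end{proof}

The semigroup property gives the telescoping identity
$$
Q_{2^{-K}}V=Q_1V+\sum_{k=1}^KQ_{2^{-k}}\big(V-Q_{2^{-k}}V\big).
$$
Apply lemma~\ref{lem-smooth} to each term. As $K\to\infty$, the variables $\delta(Q_{2^{-K}}V)$ converge in $\LL_n$, and the norm of the limit is at most the right hand side of (\ref{meyer}). On the other hand, $Q_{2^{-K}}V\to V$ in $\LL_1([s,t]\times\Omega)$, by strong continuity and dominated convergence. Since $\delta$ is closed, (\ref{meyer}) follows.

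\subsection{Optimality}

Take $r=1$ and $[s,t]=[0,1]$. Let $I_m(u,v)$ be the $m$-fold iterated It\^o integral of the constant $1$ over $[u,v]$, with $I_0=1$. These variables are orthogonal for different $m$. They satisfy $\EE\,I_m(u,v)^2=(v-u)^m/m!$ and $D_wI_m(u,v)=I_{m-1}(u,v)$ for $u<w<v$. Fix $N\ge2$ and define
$$
\Phi:=\sqrt{N!}\;I_N(0,1),\qquad e_m(u):=\sqrt{N!}\;I_{N-1-m}(0,u)\,I_m(u,1),\qquad0\le m<N .
$$
Then $\|\Phi\|_2=1$, and splitting $I_{N-1}(0,1)$ at time $u$ gives $D_u\Phi=\sum_me_m(u)$. The beta integral shows that the processes $e_m$ are orthonormal in $\LL_2([0,1]\times\Omega)$. Also, $Q_\eta e_m=e^{-m\eta}e_m$.

The process $V:=\sum_{m=1}^{N-1}e_m/m$ lies in a fixed Wiener chaos, so it belongs to the $\LL_2$ domain of $\delta$. We have $\tn{V}_2\le2$ and
$$
\|\delta(V)\|_2\ge\EE(\Phi\,\delta(V))=\sum_{m=1}^{N-1}\frac1m\ge\log N .
$$
On the other hand,
$$
\eta^{-1}\tn{V-Q_\eta V}_2^2\le\eta^{-1}\sum_{m=1}^{N-1}\min(m^{-2},\eta^2)\le\min(2,N\eta).
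$$
So the $\ell^p$-norm of the terms of the sum in (\ref{meyer}) is $O((\log N)^{1/p})$. Finally,
$$
\EE\iint_{u<v}|D_vV_u|^2\,du\,dv=\sum_{m=1}^{N-1}\frac{m}{m^2}\le1+\log N .
$$
Letting $N\to\infty$ rules out both modified inequalities. This completes the proof of theorem~\ref{th-meyer}.\qed

\subsection{Variational estimates}\label{sec-var}

In the rest of section~\ref{sec-sko}, the second derivatives of $b$ and $\sigma$ are $\alpha$-H\"older continuous. For $|\theta|\le\pi/2$, let $X^\theta$ be the flow (\ref{sde}) driven by $W^\theta:=\cos\theta\,W+\sin\theta\,\widetilde W$. Write $J^\theta_{u,t}:=\nabla X^\theta_{u,t}$ and $J:=J^0$. The following finite time bounds are proved in the appendix.

\begin{lem}\label{lem-rot}
For every $p\ge2$,
\begin{align}
\|X^\theta_{u,t}(y)-X_{u,t}(y)\|_p+\|J^\theta_{u,t}(y)-J_{u,t}(y)\|_p&\le Ce^{C(t-u)}\,\varpi(y)|\theta|,\label{rot1}\\
\|J^\theta_{u,t}(y)+J^{-\theta}_{u,t}(y)-2J_{u,t}(y)\|_p&\le Ce^{C(t-u)}\,\big(\varpi(y)|\theta|\big)^{1+\alpha}.\label{rot2}
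\end{align}
\end{lem}

If $\cos\theta=e^{-\eta}$, then $|\theta|\le C\sqrt\eta$ and $P^u_\eta J_{u,t}(y)=\EE(J^{\pm\theta}_{u,t}(y)\,|\,W)$ for both signs. Hence (\ref{rot2}) implies
\begin{equation}\label{crude}
\|J_{u,t}(y)-P^u_\eta J_{u,t}(y)\|_p\le Ce^{C(t-u)}\,\big(\varpi(y)\sqrt\eta\big)^{1+\alpha}.
\end{equation}
Theorem~\ref{th-meyer} only needs an exponent larger than one in place of $1+\alpha$. We can therefore trade part of this exponent for decay in time.

\begin{prop}\label{pr-decay}
Let $n\ge2$, assume $(E)_{2n}$ with rate $\lambda$, and let $\mu<\lambda$. For all sufficiently small $\epsilon>0$,
$$
\|J_{u,t}(y)-P^u_\eta J_{u,t}(y)\|_n\le Ce^{-\mu(t-u)}\,\big(\varpi(y)\sqrt\eta\big)^{1+\epsilon}.
$$
\end{prop}

\begin{proof}
Let $(t_j)$ be the unit partition of $[u,t]$. Under the H\"older assumption, the flow has a pathwise $C^2$ version~\cite[section 4.6]{Kunita}. The chain rule gives
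$$
|\nabla^2X_{u,t}(y)|\le\sum_j|J_{u,t_j}(y)|^2\ \big|\nabla^2X_{t_j,t_{j+1}}(X_{u,t_j}(y))\big|\ \big|J_{t_{j+1},t}(X_{u,t_{j+1}}(y))\big| .
$$
By successive conditioning, the $j$-th term has $\LL_n$-norm at most $Ce^{-2\lambda(t_j-u)}e^{-\lambda(t-t_{j+1})}$. Summing over $j$ and integrating along a segment, we get
\begin{equation}\label{hess}
\|J_{u,t}(y)-J_{u,t}(z)\|_n\le Ce^{-\lambda(t-u)}\,|y-z| .
\end{equation}

Next we interpolate between $X_{u,t}$ and $X^\theta_{u,t}$ through the maps $X_{t_j,t}\circ X^\theta_{u,t_j}$. Taking gradients gives
$$
J^\theta_{u,t}(y)-J_{u,t}(y)=\sum_jJ^\theta_{u,t_j}(y)\ \Gamma_j\big(X^\theta_{u,t_j}(y)\big),
$$
where
$$
\Gamma_j(z):=J^\theta_{t_j,t_{j+1}}(z)\,J_{t_{j+1},t}\big(X^\theta_{t_j,t_{j+1}}(z)\big)-J_{t_j,t_{j+1}}(z)\,J_{t_{j+1},t}\big(X_{t_j,t_{j+1}}(z)\big).
$$
Condition on $(W,\widetilde W)$ up to time $t_{j+1}$, and use $(E)_n$ and (\ref{hess}). Then use (\ref{std}) and (\ref{rot1}) on $[t_j,t_{j+1}]$, together with the Cauchy-Schwarz inequality. This yields
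$$\|\Gamma_j(z)\|_n\le Ce^{-\lambda(t-t_j)}\varpi(z)|\theta|.$$
The field $\Gamma_j$ is independent of $(W,\widetilde W)$ up to time $t_j$. By $(E)_{2n}$ and (\ref{moments}),
$$
\big\||J^\theta_{u,t_j}(y)|\,\varpi(X^\theta_{u,t_j}(y))\big\|_n\le Ce^{-\lambda(t_j-u)}\varpi(y).
$$
There are at most $1+t-u$ terms in the sum. Taking $\cos\theta=e^{-\eta}$ and conditioning on $W$, we conclude that
\begin{equation}\label{first}
\|J_{u,t}(y)-P^u_\eta J_{u,t}(y)\|_n\le C\,(1+t-u)\,e^{-\lambda(t-u)}\,\varpi(y)\sqrt\eta .
\end{equation}
It remains to take the geometric mean of (\ref{first}) and (\ref{crude}) with weights $1-\epsilon/\alpha$ and $\epsilon/\alpha$. The resulting exponential rate $(1-\epsilon/\alpha)\lambda-C\epsilon/\alpha$ exceeds $\mu$ for small $\epsilon$.
\end{proof}

\subsection{Quantitative estimates and two-sided integrals}

\begin{proof}[Proof of theorem~\ref{th-fluct}]
(a) Since $\varpi\ge1$, we may assume that $\epsilon$ is small. The operator $P^u_\eta$ does not act on $(Y_u,\zeta_u)$, so
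$$
(V-Q_\eta V)_u=\big[J_{u,t}(y)-P^u_\eta J_{u,t}(y)\big]'\Big|_{y=Y_u}\ \zeta_u .
$$
By (\ref{freeze}), $(E)_n$ and proposition~\ref{pr-decay},
$$
\|V_u\|_n+\eta^{-(1+\epsilon)/2}\,\|(V-Q_\eta V)_u\|_n\le Ce^{-\mu(t-u)}\,\big\|\varpi(Y_u)^{1+\epsilon}\zeta_u\big\|_n ,
$$
with $C$ independent of $(u,t,\eta,Y,\zeta)$. For $n\ge2$, any process $R$ satisfies $\tn{R}_n^2\le\int_s^t\|R_u\|_n^2du$. As $\sum_k2^{-k\epsilon/2}<\infty$, estimate (\ref{fluct}) follows from (\ref{meyer}).

(b) Let $\tau$ be a stopping time such that $Y$ and $\zeta$ are bounded on $[s,\tau]$, and put $V^\tau:=1_{[s,\tau]}V$. For a partition $\pi=(u_j)$, set
$$
V^\pi_u:=1_{\{u_j<\tau\}}\,J_{u_{j+1},t}(Y_{u_j})'\,\zeta_{u_j},\qquad u_j<u\le u_{j+1}.
$$
This variable does not depend on the increments of $W$ on $[u_j,u_{j+1}]$. By lemma~\ref{lem-test}, $\delta(V^\pi)$ is therefore the corresponding Riemann sum. On $\{\tau=t\}$, it is the sum in the statement.

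The $\LL_2$-continuity of $J_{u,t}(y)$ in $(u,y)$, formula (\ref{freeze}) and dominated convergence show that $\epsilon_\pi:=\tn{V^\pi-V^\tau}_2$ tends to zero with the mesh. For $u_j<u\le u_{j+1}$, the operator $P^u_\eta$ acts on $V^\pi_u$ as $P^{u_{j+1}}_\eta$ does. So (\ref{crude}) gives, uniformly in $\pi$,
$$
\tn{V^\pi-Q_\eta V^\pi}_2+\tn{V^\tau-Q_\eta V^\tau}_2\le C\,\eta^{(1+\alpha)/2}.
$$
In particular, $V^\tau$ is Skorohod integrable. Since $Q_\eta$ is a contraction for $\tn{\cdot}_2$, inequality (\ref{meyer}) yields
$$
\|\delta(V^\pi)-\delta(V^\tau)\|_2\le C\Big(\epsilon_\pi+\sum_{k\ge1}\min\big(2^{k/2}\epsilon_\pi,\,2^{-k\alpha/2}\big)\Big)\longrightarrow0 .
$$
By continuity of $Y$ and $\zeta$, we can make $\PP(\tau=t)$ arbitrarily close to one. Hence the sums converge in probability. When $Y$ is an It\^o process and $\zeta=\Delta\sigma$, we may also require $\tau$ to reduce $Y$. This identifies the limit with the local Skorohod integral in (\ref{interp}).
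\end{proof}

\section{Illustrations}\label{sec-ill}

\subsection{The range of exponents}

Take $d=r=1$, $b(x)=-\beta x$ and $\sigma(x)=x$, with $\beta>0$. Then
$$\|\nabla X_{s,t}(x)\|_n=e^{-(\beta-(n-1)/2)(t-s)}.$$
So (\ref{unif}) holds exactly when $n<2\beta+1$. The hypotheses of~\cite[theorem 1.3]{DS} require $2n/\gamma\le2\beta+1$ and $2n/(1-\gamma)<2\beta+1$. This forces $n<(2\beta+1)/4$.

\subsection{Non-convex drifts}

Let $b(x)=-x+c(x)$ and $\sigma=\varsigma I$. Assume that $c$ is $C^2$, bounded with bounded derivatives, and that $\nabla c$ vanishes at infinity. An example is the double-well drift $-x+\beta\tanh x$ with $\beta>1$. For this drift, the spectral condition of~\cite{DS} fails at the origin for every $\varsigma$.

Nevertheless, for each $n$, condition $(E)_n$ holds when $\varsigma$ is large. Contraction by large noise is a known effect, see Monmarch\'e~\cite{Mon}, and here it is quickly checked. The operator norm of $\nabla X_{0,1}(x)$ is at most
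$$\exp\Big(-1+\int_0^1|\nabla c(X_{0,u}(x))|\,du\Big).$$
The variable $X_{0,u}(x)$ lies within $\sup|c|$ of the Gaussian variable $e^{-u}x+\varsigma\int_0^ue^{v-u}dW_v$. Hence $\sup_x\PP(|X_{0,u}(x)|\le R)\to0$ as $\varsigma\to\infty$, for all $u,R>0$. The integral in the exponent is bounded, and so it tends to zero in mean, uniformly in $x$. For large $\varsigma$, the operator norm thus has $\LL_n$-norm at most $e^{-1/2}$, and (\ref{cocycle}) gives $(E)_n$. Theorems~\ref{th-unif} and~\ref{th-fluct} therefore apply to the double-well model at large noise.

\subsection{Time discretization schemes}

Assume $(E)_n$ for some $n\ge2$. Let $Y$ be the Euler scheme with step $\ell\le1$. Thus $B_u=b_u(Y_{\underline u})$ and $\Sigma_u=\sigma_u(Y_{\underline u})$, where $\underline u$ is the last grid point before $u$. The quantity $y_t:=\sup_{u\le t}\|Y_u\|_n$ is finite, and the Lipschitz property gives $[\Delta]_n\le C\sqrt\ell\,(1+y_t)$. By (\ref{unif}) and (\ref{moments}),
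$$y_t\le C(1+|x|)+C\sqrt\ell\,(1+y_t).$$
For all sufficiently small $\ell$, we conclude that
$$
\sup_{t\ge s}\|X_{s,t}(x)-Y_t\|_n\le C\,(1+|x|)\,\sqrt\ell .
$$
For the coefficients considered here, this extends the rate in~\cite[proposition 1.4]{DS} to multiplicative noise and non-monotone drifts.

\section*{Appendix}

\subsection*{Proof of lemma~\ref{lem-loc}}

The process $R_w:=X_{u,w}(Y_u)-Y_w$ starts from zero. Its drift is bounded by $C|R_w|+|\Delta b_w|$, and its diffusion coefficient by $C|R_w|+|\Delta\sigma_w|$. Stop it when $|R|$ reaches a level $N$. On a subinterval $[w,w+\ell]$ of $[u,v]$, the Burkholder-Davis-Gundy inequality gives
$$
\Big\|\sup_{[w,w+\ell]}|R|\Big\|_n\le\|R_w\|_n+C\sqrt\ell\,\Big\|\sup_{[w,w+\ell]}|R|\Big\|_n+C\,\|\Da_{u,v}\|_n .
$$
Choose $\ell$ with $C\sqrt\ell\le1/2$ and absorb the middle term. Iterate over at most $\lceil1/\ell\rceil$ subintervals, and let $N\to\infty$ using Fatou's lemma.\qed

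\subsection*{Proof of lemma~\ref{lem-rot}}

Fix $(u,y)$ and set $\varrho:=\varpi(y)|\theta|$. Write $R=O(\epsilon)$ if for every $p\ge2$ we have $\|R_v\|_p\le C_p\,\epsilon\,e^{C_p(v-u)}$ for all $v\ge u$. By H\"older's inequality, such bounds can be multiplied. We use the following consequence of It\^o's formula for $|R|^p$, Young's inequality and Gronwall's lemma.
\begin{quote}
$(*)$ If $R_u=0$, and the integrands of $R$ against $dv$, $dW$ and $d\widetilde W$ are bounded by $C|R|+O(\epsilon)$, then $R=O(\epsilon)$.
\end{quote}
Let $\sigma_1,\dots,\sigma_r$ be the columns of $\sigma$, and put $\sigma_0:=b$ and $W^0_v=W^{\theta,0}_v:=v$. We omit the time index of the coefficients. The pair $\xi^\theta:=(X^\theta,J^\theta)$, with $\xi:=\xi^0$, solves
$$
d\xi^\theta=\sum_{k=0}^rA_k(\xi^\theta)\,dW^{\theta,k},\qquad A_k(z,M):=\big(\sigma_k(z),\,M\,\nabla\sigma_k(z)\big).
$$
By (\ref{std}), $J^\theta=O(1)$, and $A_k(\xi^\theta)=O(\varpi(y))$ for $k\ge1$.

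\emph{First differences.} We have
$$
d(\xi^\theta-\xi)=\sum_{k\ge0}\big[A_k(\xi^\theta)-A_k(\xi)\big]dW^{\theta,k}+\sum_{k\ge1}A_k(\xi)\big[(\cos\theta-1)\,dW^k+\sin\theta\,d\widetilde W^k\big].
$$
The integrands in the second sum are $O(\varrho)$. Applying $(*)$ to the first component gives $X^\theta-X=O(\varrho)$. In the second component,
$$
|J^\theta\,\nabla\sigma_k(X^\theta)-J\,\nabla\sigma_k(X)|\le C|J^\theta-J|+C|J|\,|X^\theta-X| .
$$
So $(*)$ gives $J^\theta-J=O(\varrho)$. This proves (\ref{rot1}), and also shows that $A_k(\xi^\theta)-A_k(\xi)=O(\varrho)$.

\emph{Second differences.} Since $J^\theta=O(1)$, it is enough to prove (\ref{rot2}) when $\varrho\le1$. Write $\dd R:=R^\theta+R^{-\theta}-2R^0$. Then
\begin{align*}
d(\dd\xi)=\sum_{k\ge0}\dd[A_k(\xi)]\,dW^k&+(\cos\theta-1)\sum_{k\ge1}\big[A_k(\xi^\theta)+A_k(\xi^{-\theta})\big]dW^k\\
&+\sin\theta\sum_{k\ge1}\big[A_k(\xi^\theta)-A_k(\xi^{-\theta})\big]d\widetilde W^k .
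\end{align*}
With their prefactors, the integrands in the last two sums are $O(\varpi(y)\theta^2)$, hence $O(\varrho^{1+\alpha})$. Both $g=\sigma_k$ and $g=\nabla\sigma_k$ have bounded $\alpha$-H\"older gradients. For these functions, Taylor's formula gives
$$
|\dd[g(X)]|\le C|\dd X|+C\sum_\pm|X^{\pm\theta}-X|^{1+\alpha}=C|\dd X|+O(\varrho^{1+\alpha}).
$$
Taking $g=\sigma_k$ and using $(*)$, we get $\dd X=O(\varrho^{1+\alpha})$. For $g=\nabla\sigma_k$ we have
$$
\dd[J\,g(X)]=(\dd J)\,g(X)+J\,\dd[g(X)]+\sum_\pm(J^{\pm\theta}-J)\big(g(X^{\pm\theta})-g(X)\big).
$$
This is bounded by $C|\dd J|+O(\varrho^{1+\alpha})$. A last application of $(*)$ proves (\ref{rot2}).\qed

\end{document}
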